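\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{LM}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{df}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\C}{\mathbb{C}}

\title{\textbf{A short proof of the exceptional pole criterion for distinguished representations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a quadratic extension $K/F$ of $p$-adic fields, Matringe characterised the generic irreducible representations of $GL(n,K)$ distinguished by $GL(n,F)$ as those whose Asai $L$-function has an exceptional pole at zero. We give a short proof which uses neither the functional equation nor Ok's theorem on mirabolic invariant linear forms. It consists of an elementary lemma on Fourier transforms, applied $n$ times, and of a remark on unlinked segments.
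\end{abstract}

\section*{Introduction}

Fix a quadratic extension $K/F$ of $p$-adic fields. A smooth representation of $GL(n,K)$ is called distinguished when it carries a nonzero $GL(n,F)$-invariant linear form. For a generic irreducible representation $\pi$, this property is detected by the Asai $L$-function $L_{As}(\pi,s)$, which Flicker defined through Rankin-Selberg integrals \cite{F2}. Kable showed that a discrete series representation is distinguished if this function has a pole at zero \cite{K}. Anandavardhanan, Kable and Tandon obtained the converse, for all tempered representations \cite{AKT}. The general statement is the main theorem of \cite{M1}.

\begin{thm*}[Matringe]
Let $\pi$ be a generic irreducible representation of $GL(n,K)$. Then $\pi$ is distinguished if and only if zero is an exceptional pole of $L_{As}(\pi,s)$.
\end{thm*}

The ``if'' part is formal. For the other part, \cite{M1} passes to $s=1$ by the functional equation and then applies a theorem of Ok \cite{Ok}: on an irreducible distinguished representation, a linear form invariant under the mirabolic subgroup $P_n(F)$ is invariant under $GL(n,F)$. The difficulty lies in that theorem. It rests on the analogue for $GL(n,K)/GL(n,F)$ of Bernstein's theorem on $P$-invariant distributions (\cite{B}, and Lemma 5 of \cite{GJR}). One can now also deduce the result from the uniqueness of Asai periods, proved for all irreducible representations by Chen, Sun and Weng (\cite{CSW}, and Theorem B of \cite{W}). Their proof needs a vector-valued Gelfand-Kazhdan criterion, Harish-Chandra descent, and a theorem on the invariance of distributions under transposition.

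Here we use none of these results. Let $\pi$ be generic, with a nonzero invariant linear form $\ell$. The leading term at $s=0$ of the Rankin-Selberg integrals is an invariant pairing between $\pi$ and the Schwartz space of $F^n$, and so is $(W,\phi)\mapsto \ell(W)\phi(0)$. We show that the two are proportional. Taking $n$ successive Fourier coefficients (Lemma \ref{fourier}) turns an invariant pairing into a Whittaker functional. The first step is injective because of the central character. The other steps are injective because no shifted derivative $\nu^{1/2}\pi^{(k)}$ with $0<k<n$ is distinguished, which one sees by looking at a longest segment (Lemma \ref{segments}). Uniqueness of Whittaker functionals then finishes the argument. Apart from the definition of $L_{As}$, we only quote the classical theory of generic representations of $GL(n,K)$ and Flicker's relation $\pi^\vee\simeq\pi^\sigma$ for distinguished representations.

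Descent along the mirabolic subgroups goes back to \cite{GK} and \cite{BZ2}, and Lemma \ref{fourier} is a form of their two-orbit argument. For the pair considered here the descent appears in Proposition 1 of \cite{K}. The closest earlier results are Theorem 1.1 of \cite{AKT} and its extension to unitary representations in \cite{M2}. There the intermediate derivatives are excluded by the sign of their exponents, which is not possible in general (Remark \ref{exponents}). Lemma \ref{segments} is what replaces this sign argument. It has two relatives. In Section 7 of \cite{AM}, unlinked segments and the multiplicativity of $L_{As}$ are used to show that $L_{As}(\pi,s)$ is regular at $s=1$ for distinguished generic $\pi$. In \cite{CS}, left and right derivatives are played against each other in a branching problem. Propositions \ref{mirabolic} and \ref{pairing} below are the generic cases of results of \cite{Ok} and \cite{CSW}, so the contribution of this note lies in the proofs.

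\section{Preliminaries}

Throughout, $F$ is a non archimedean local field of characteristic zero, with ring of integers $R_F$ and residual cardinality $q$. The field $K$ is a quadratic extension of $F$, with conjugation $\sigma$. We fix a non trivial character $\psi$ of $K/F$ (the additive quotient) and a non trivial character $\psi'$ of $F$. Representations are smooth and complex.

We write $G_n$ for $GL(n)$ and $N_n$ for its subgroup of upper triangular unipotent matrices. We write $P_n$ for the stabiliser of the row vector $\eta=(0,\dots,0,1)$ and $U_n$ for the unipotent radical of $P_n$, so that $P_n=G_{n-1}\ltimes U_n$. The formula $\psi(u)=\psi(\sum_i u_{i,i+1})$ gives characters of $N_n(K)$ and $U_n(K)$, trivial on the $F$-points. We put $\nu=|\det|_K$, so that
$$\nu^{1/2}(g)=|\det g|_F \quad\text{for } g\in G_n(F).$$
For an irreducible representation $\pi$ of $G_n(K)$, we put $\pi^*=(\pi^\vee)^\sigma$, where $\pi^\vee$ is the contragredient.

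Let $D(F^n)$ be the space of locally constant compactly supported functions on the row space $F^n$, with the action $\rho(g)\phi(x)=\phi(xg)$ of $G_n(F)$. Let $D_0(F^n)$ be the kernel of $\phi\mapsto\phi(0)$. We identify a generic irreducible representation $\pi$ of $G_n(K)$ with its Whittaker model $W(\pi,\psi)$, and for $W\in W(\pi,\psi)$ and $\phi\in D(F^n)$ we set
$$\Psi(W,\phi,s)=\int_{N_n(F)\backslash G_n(F)}W(g)\phi(\eta g)|\det g|_F^s\,dg.$$
By \cite{F2}, these integrals converge for $Re(s)$ large and are rational in $q^{-s}$. Their linear span is a fractional ideal of $\C[q^{s},q^{-s}]$ containing $1$.

\begin{df}
The Asai $L$-function $L_{As}(\pi,s)$ is the generator of this ideal which has the form $1/P(q^{-s})$, with $P\in\C[X]$ and $P(0)=1$.
\end{df}

We now state the three classical results that we use. The first is due to Gelfand and Kazhdan.

\begin{prop}[\cite{GK}, see also Section 5 of \cite{BZ1}]\label{GK}
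Let $\pi$ be a generic irreducible representation of $G_n(K)$. Then $\Hom_{N_n(K)}(\pi,\psi)$ has dimension one. Moreover, every function in the compactly induced representation $ind_{N_n(K)}^{P_n(K)}(\psi)$ is the restriction of an element of $W(\pi,\psi)$.
\end{prop}

The second comes from the fact that $g\mapsto\sigma(g)^{-1}$ preserves every double coset of $G_n(F)$ in $G_n(K)$.

\begin{prop}[\cite{F1}, Proposition 12]\label{flicker}
An irreducible distinguished representation $\tau$ of $G_m(K)$ satisfies $\tau^*\simeq\tau$.
\end{prop}

The third concerns derivatives. Given a representation $\pi$ of $G_n(K)$, we define representations $\pi_m$ of $P_m(K)$ and $\pi^{(k)}$ of $G_{n-k}(K)$ as in \cite{BZ2}. We start from $\pi_n=\pi_{|P_n(K)}$ and take twisted and untwisted coinvariants:
\begin{equation}\label{der}
(\pi_m)_{U_m(K),\psi}=\nu^{1/2}\pi_{m-1},\qquad (\pi_m)_{U_m(K)}=\nu^{1/2}\pi^{(n-m+1)}\qquad(2\leq m\leq n).
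\end{equation}
The dual of the vector space $\pi_1$ is $\Hom_{N_n(K)}(\pi,\psi)$.

A segment is a set $\Delta=\{\kappa,\nu\kappa,\dots,\nu^{l-1}\kappa\}$, with $\kappa$ irreducible supercuspidal and $l\geq1$. We call $\kappa$ its first term, $\nu^{l-1}\kappa$ its last term, and $l$ its length. A \emph{tail} of $\Delta$ is a subset $\{\nu^i\kappa,\dots,\nu^{l-1}\kappa\}$ with $0\leq i\leq l$; it is empty for $i=l$. Two segments are linked if their union is a segment and neither contains the other. The involution $*$ sends $\Delta$ to a segment $\Delta^*$, reversing the order of the terms. We denote by $\delta(\Delta)$ the quasi-square-integrable representation attached to $\Delta$, whose cuspidal support is $\Delta$, and by $\times$ normalised parabolic induction.

\begin{prop}[\cite{Z}, 9.4, 9.6 and 9.7; \cite{BZ2}, 4.5 and 4.6]\label{zel}
Let $\pi$ be a generic irreducible representation of $G_n(K)$.
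\begin{description}
\item[a)] One has $\pi\simeq\delta(\Delta_1)\times\dots\times\delta(\Delta_t)$ for pairwise unlinked segments $\Delta_i$, which are unique up to order. The segments of $\pi^*$ are the $\Delta_i^*$.
\item[b)] For $0<k<n$, the representation $\pi^{(k)}$ has finite length. It has a finite filtration with quotients of the form $\delta(\Delta'_1)\times\dots\times\delta(\Delta'_t)$, where $\Delta'_i$ is a tail of $\Delta_i$ and empty tails are omitted.
\end{description}
\end{prop}

\section{Exceptional poles and distinction}

Let $\pi$ be a generic irreducible representation of $G_n(K)$ and let $s_0\in\C$. Let $d\geq0$ be the order of the pole of $L_{As}(\pi,s)$ at $s_0$, with $d=0$ if there is no pole. We set
\begin{equation}\label{lead}
B_{s_0}(W,\phi)=\lim_{s\to s_0}(q^s-q^{s_0})^d\,\Psi(W,\phi,s).
\end{equation}
This bilinear form is nonzero, because $L_{As}(\pi,s)$ has no zeros and is a linear combination of the integrals $\Psi$. A change of variable gives $B_{s_0}(\pi(g)W,\rho(g)\phi)=|\det g|_F^{-s_0}B_{s_0}(W,\phi)$ for $g\in G_n(F)$.

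\begin{df}[\cite{M1}, after Cogdell and Piatetski-Shapiro]
The point $s_0$ is an exceptional pole of $L_{As}(\pi,s)$ if $d\geq1$ and $B_{s_0}(W,\phi)=0$ whenever $\phi\in D_0(F^n)$.
\end{df}

One implication can be read off the definition, as in \cite{M1}.

\begin{prop}\label{easy}
If zero is an exceptional pole of $L_{As}(\pi,s)$, then $\pi$ is distinguished.
\end{prop}

\begin{proof}
We have $B_0(W,\phi)=\lambda(W)\phi(0)$ for a nonzero linear form $\lambda$. Since $B_0$ and $\phi\mapsto\phi(0)$ are $G_n(F)$-invariant, so is $\lambda$.
\end{proof}

The converse rests on the next two lemmas.

\begin{LM}\label{fourier}
Let $A\neq0$ be a finite dimensional $F$-vector space and $H=GL(A)$. Let $\theta$ be a non trivial character of $A$, with stabiliser $H_\theta$ in $H$, and let $M$ be a smooth representation of $A\rtimes H$. There is a linear map $\mu\mapsto\mu_\theta$, from $H$-invariant linear forms on $M$ to linear forms on $M$, such that:
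\begin{description}
\item[a)] $\mu_\theta(av)=\theta(a)\mu_\theta(v)$ and $\mu_\theta(hv)=|\det h|_F\,\mu_\theta(v)$, for $v\in M$, $a\in A$ and $h\in H_\theta$;
\item[b)] if $\mu_\theta=0$, then $\mu$ is $A$-invariant.
\end{description}
\end{LM}

\begin{proof}
For $v\in M$, consider the locally constant function $f_v(a)=\mu(av)$ on $A$. Its Fourier transform $\widehat{f}_v(\xi)=\int_A f_v(a)\xi(a)^{-1}da$ exists as a generalised function on the group $\widehat{A}$ of characters of $A$. For $b\in A$ and $h\in H$ we have $f_{bv}(a)=f_v(a+b)$ and $f_{hv}(a)=f_v(h^{-1}(a))$, hence
\begin{equation}\label{transf}
\widehat{f}_{bv}(\xi)=\xi(b)\widehat{f}_v(\xi),\qquad \widehat{f}_{hv}(\xi)=|\det h|_F\,\widehat{f}_v(\xi\circ h).
\end{equation}
In particular $\widehat{f}_v$ is invariant under any compact open subgroup of $H$ fixing $v$. The orbits of such a subgroup in $\widehat{A}-\{1\}$ are open, so the restriction of $\widehat{f}_v$ to $\widehat{A}-\{1\}$ is a locally constant function. We put $\mu_\theta(v)=\widehat{f}_v(\theta)$, and a) follows from (\ref{transf}).

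Suppose that $\mu_\theta=0$. As $H$ is transitive on $\widehat{A}-\{1\}$, it follows from (\ref{transf}) that every $\widehat{f}_v$ is supported at the trivial character. It is then a multiple of the Dirac mass, and $f_v$ is constant.
\end{proof}

\begin{LM}\label{segments}
Let $\pi$ be a generic irreducible representation of $G_n(K)$ with $\pi^*\simeq\pi$. For $0<k<n$, the representation $\nu^{1/2}\pi^{(k)}$ is not distinguished.
\end{LM}

\begin{proof}
Otherwise, going through a composition series, we find an irreducible subquotient $\tau$ of $\pi^{(k)}$ such that $\nu^{1/2}\tau$ is distinguished. Proposition \ref{flicker} gives $\tau\simeq\nu^{-1}\tau^*$, so the cuspidal support of $\tau$ is stable under $\kappa\mapsto\nu^{-1}\kappa^*$. By Proposition \ref{zel} b), this support is a union of tails $\Delta'_i$ of the segments $\Delta_i$ of $\pi$. These tails are not all empty, as $k<n$.

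Among the segments whose tail is non empty, choose one of maximal length, say $\Delta_i$, and let $\kappa$ be its last term. Then $\kappa\in\Delta'_i$, so $\nu^{-1}\kappa^*\in\Delta'_j$ for some $j$. Now $\Delta_i^*$ has first term $\kappa^*$, and it is one of the segments of $\pi$ because $\pi^*\simeq\pi$. Since $\Delta_j$ contains $\nu^{-1}\kappa^*$, the union $\Delta_j\cup\Delta_i^*$ is a segment and $\Delta_j\not\subset\Delta_i^*$. The two segments are unlinked, so $\Delta_j$ strictly contains $\Delta_i^*$. Thus $\Delta_j$ is longer than $\Delta_i$ and has a non empty tail, which contradicts the choice of $\Delta_i$.
\end{proof}

\begin{rem}\label{exponents}
For unitary generic $\pi$, the central characters of the irreducible subquotients of $\nu^{1/2}\pi^{(k)}$, for $0<k<n$, have positive real part. This is the argument of \cite{AKT} and \cite{M2}, and it breaks down already for $n=2$ without unitarity. Take a unitary character $\chi\neq\chi^*$ of $K^\times$. Then $\pi=\nu^{1/2}\chi\times\nu^{-1/2}\chi^*$ is irreducible with $\pi^*\simeq\pi$, and the unitary character $\chi^*$ occurs in $\nu^{1/2}\pi^{(1)}$.
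\end{rem}

We now apply Lemma \ref{fourier}, first $n-1$ times and then once more.

\begin{prop}\label{mirabolic}
If $\pi$ is a generic irreducible distinguished representation of $G_n(K)$, then $\Hom_{P_n(F)}(\pi,1)$ has dimension at most one.
\end{prop}

\begin{proof}
The space $\pi_1$ is a line by Proposition \ref{GK}. It is therefore enough to construct, for $2\leq m\leq n$, a linear injection
$$\Hom_{P_m(F)}(\pi_m,1)\longrightarrow\Hom_{P_{m-1}(F)}(\pi_{m-1},1).$$
Take $A=U_m(K)/U_m(F)\simeq F^{m-1}$, so that conjugation identifies $G_{m-1}(F)$ with $H=GL(A)$. Take $\theta=\psi$, whose stabiliser is $P_{m-1}(F)$, and $M=(\pi_m)_{U_m(F)}$. A $P_m(F)$-invariant linear form $\mu$ on $\pi_m$ is the same thing as an $H$-invariant linear form on $M$.

By Lemma \ref{fourier} a) and (\ref{der}), the form $\mu_\theta$ factors through $\nu^{1/2}\pi_{m-1}$ and transforms under $P_{m-1}(F)$ by $|\det|_F=\nu^{1/2}$. So it is a $P_{m-1}(F)$-invariant form on $\pi_{m-1}$. If it is zero, Lemma \ref{fourier} b) and (\ref{der}) show that $\mu$ comes from a $G_{m-1}(F)$-invariant form on $\nu^{1/2}\pi^{(n-m+1)}$. As $\pi^*\simeq\pi$ by Proposition \ref{flicker}, Lemma \ref{segments} gives $\mu=0$.
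\end{proof}

\begin{prop}\label{pairing}
Let $\pi$ be a generic irreducible representation of $G_n(K)$ with a nonzero $G_n(F)$-invariant linear form $\ell$. Every $G_n(F)$-invariant linear form on $\pi\otimes D(F^n)$ is a multiple of $W\otimes\phi\mapsto\ell(W)\phi(0)$.
\end{prop}

\begin{proof}
The displayed form is invariant and nonzero, so it suffices to bound the dimension of the space of invariant forms by one. The representation $g\mapsto\pi({}^tg^{-1})$ is again irreducible, generic and distinguished. Proposition \ref{mirabolic}, applied to it, shows that $\Hom_{{}^tP_n(F)}(\pi,1)$ has dimension at most one. We embed the invariant forms on $M=\pi\otimes D(F^n)$ in this space.

Let $A=F^n$ act on $M$ through the translations $\phi\mapsto\phi(\,\cdot+a)$. The action $a\mapsto ag^{-1}$ identifies $G_n(F)$ with $GL(A)$ and makes $M$ a smooth representation of $A\rtimes GL(A)$. Note that $g$ has determinant $(\det g)^{-1}$ on $A$. Take $\theta(x)=\psi'(x_n)$, whose stabiliser is ${}^tP_n(F)$, and let $\mu$ be an invariant form on $M$. Lemma \ref{fourier} a) and the uniqueness of Haar measure give
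$$\mu_\theta(W\otimes\phi)=\lambda(W)\int_{F^n}\phi(x)\theta(x)^{-1}dx$$
for a unique linear form $\lambda$ on $\pi$. An element $g$ of ${}^tP_n(F)$ multiplies both the left hand side and the integral by $|\det g|_F^{-1}$. Hence $\lambda$ is ${}^tP_n(F)$-invariant.

Suppose that $\lambda=0$. By Lemma \ref{fourier} b), $\mu$ is translation invariant, so $\mu(W\otimes\phi)=\lambda_0(W)\int_{F^n}\phi(x)dx$ for some linear form $\lambda_0$. A scalar $z\in F^\times$ acts trivially on the distinguished representation $\pi$, and it multiplies $\int_{F^n}\phi(x)dx$ by $|z|_F^{-n}$. The invariance of $\mu$ thus forces $\mu=0$.
\end{proof}

To see that there is a pole at all, we need a standard choice of test functions (compare the proof of Theorem 1.4 of \cite{AKT}).

\begin{LM}\label{test}
For any generic irreducible $\pi$, there are $W_0\in W(\pi,\psi)$ and $\phi_0\in D_0(F^n)$ such that $\Psi(W_0,\phi_0,s)$ is a nonzero constant.
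\end{LM}

\begin{proof}
By the Iwasawa decomposition, $N_n(F)\backslash P_n(F)$ is a closed subspace of $N_n(K)\backslash P_n(K)$. Proposition \ref{GK} therefore provides a $W_0$ whose restriction to $P_n(F)$ is the characteristic function of $N_n(F)P_n(R_F)$. Let $J$ be an open subgroup of $G_n(R_F)$ fixing $W_0$, and let $\phi_0$ be the characteristic function of $\eta J$. For $g\in G_n(F)$, one has $\phi_0(\eta g)\neq0$ exactly when $g\in P_n(F)J$. So the integrand of $\Psi(W_0,\phi_0,s)$ is the characteristic function of $N_n(F)P_n(R_F)J$, which is open and compact modulo $N_n(F)$.
\end{proof}

\begin{thm}\label{main}
Let $\pi$ be a generic irreducible representation of $G_n(K)$. Then $\pi$ is distinguished if and only if zero is an exceptional pole of $L_{As}(\pi,s)$.
\end{thm}

\begin{proof}
In view of Proposition \ref{easy}, assume that $\pi$ is distinguished. The form $B_0$ of (\ref{lead}) is $G_n(F)$-invariant, so by Proposition \ref{pairing} it vanishes on $W(\pi,\psi)\times D_0(F^n)$. Evaluating it on the pair $(W_0,\phi_0)$ of Lemma \ref{test} gives $\lim_{s\to0}(q^s-1)^d=0$, that is, $d\geq1$. Hence zero is a pole, and it is exceptional.
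\end{proof}

Replacing $\pi$ by $\nu^{s_0/2}\pi$ replaces $s$ by $s+s_0$ in the integrals $\Psi$. We thus also recover the twisted statement of \cite{M1}, on which the computations of Asai $L$-functions in that paper are based.

\begin{thm}
Let $\pi$ be a generic irreducible representation of $G_n(K)$ and let $s_0\in\C$. Then $\Hom_{G_n(F)}(\pi,|\det|_F^{-s_0})\neq0$ if and only if $s_0$ is an exceptional pole of $L_{As}(\pi,s)$.
\end{thm}

\end{document}
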